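\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Balanced metrics through semistable degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\X\rightarrow\Delta$ be a semistable degeneration of compact complex manifolds whose central fiber has no triple points and has components bimeromorphic to K\"ahler manifolds. The central fiber itself need not be K\"ahler. We show that the nearby fibers $X_t$ admit balanced metrics if $b_1(X_t)=2h^{0,1}(X_t)$, or if the dual graph is a tree. This proves, for all such smoothings and in every dimension, Popovici's conjecture that $\del\dbar$-manifolds are balanced. For central fibers with triple points we give a numerical criterion. For Tyurin degenerations of Calabi-Yau manifolds we also prove that $T^{1,0}X_t$ admits a Hermitian-Yang-Mills metric.
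\end{abstract}

\maketitle

\section{Introduction}

Let $X_0$ be a compact complex space obtained by gluing projective manifolds along smooth divisors. The deformation theory of Friedman \cite{Fri} and Kawamata-Namikawa \cite{KN} often produces a smoothing $X_t$ of $X_0$. The gluing maps need not respect any polarization, and then $X_t$ may have no K\"ahler metric. In this paper we determine, under a cohomological condition, when balanced metrics on the components of $X_0$ can be carried over to $X_t$, and we show that this is possible for a large class of smoothings. We start with the two sources of this question.

A hermitian metric $\omega$ on a complex $n$-fold is \emph{balanced} if $d\omega^{n-1}=0$. These metrics were studied by Michelsohn \cite{Mic}. They also occur in heterotic string theory. On a threefold with holomorphic volume form $\Omega$ and a hermitian holomorphic bundle $(E,H)$, the first two equations of the Strominger system \cite{Str, LY05} read
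\begin{equation}\label{eq: Strom}
d(\|\Omega\|_\omega\,\omega^2)=0,\qquad \omega^2\wedge F_H=0.
\end{equation}
The first is equivalent, after a conformal change, to the existence of a balanced metric. By the theorem of Li-Yau \cite{LY87}, the second can be solved when $E$ is stable of degree zero.

The other source is Hodge theory. A compact complex surface is K\"ahler exactly when $b_1=2h^{0,1}$; see \cite{Buc, Lam}. In dimension two, balanced and K\"ahler mean the same thing. In higher dimensions the $\del\dbar$-lemma does not force a manifold to be K\"ahler, but Popovici has conjectured that
\begin{center}
\emph{every compact complex manifold satisfying the $\del\dbar$-lemma is balanced;}
\end{center}
see \cite{Pop15, Pop19} and \cite[Remark 1.10]{AGL}. Alessandrini-Bassanelli \cite{AB} proved this for manifolds in Fujiki's class $\mathcal{C}$, that is, those bimeromorphic to K\"ahler manifolds. Wu \cite{Wu} proved that small deformations of a smooth balanced $\del\dbar$-manifold are balanced, and Fu-Yau \cite{FY} weakened the hypothesis. For singular central fibers, Fu-Li-Yau \cite{FLY} constructed balanced metrics on conifold transitions of K\"ahler Calabi-Yau threefolds by explicit gluing. Collins-Picard-Yau \cite{CPY} showed that the tangent bundles of those threefolds admit Hermitian-Yang-Mills metrics. Balanced metrics on singular spaces and their resolutions are treated in \cite{FX} and the references there.

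Reducible central fibers bring a real obstruction, since Hopf manifolds degenerate to unions of rational manifolds. They also give many non-K\"ahler Calabi-Yau manifolds, including those of Hashimoto-Sano \cite{HS}, Sano \cite{San21} and N.-H. Lee \cite{LeeN}. The $\del\dbar$-lemma for such smoothings has been studied by Chen \cite{Chen}, T.-J. Lee \cite{LeeT} and Sano \cite{San24}, and is known for the examples in \cite{HS, San21}. We are not aware of a general existence theorem for balanced metrics in this setting.

Write $Y_1,\dots,Y_N$ for the components of the central fiber of a semistable degeneration, and $D_e$ for the connected components of the intersections $Y_i\cap Y_j$. Our main result is the following.

\begin{thm}\label{thm: main}
Let $\pi:\X\rightarrow\Delta$ be a semistable degeneration of relative dimension $n\geq2$ whose central fiber has no triple points. Assume that every $Y_i$ is in class $\mathcal{C}$ or, more generally, that the $Y_i$ are balanced and that the $Y_i$ and $D_e$ satisfy the $\del\dbar$-lemma. Suppose that one of the following holds:
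\begin{itemize}
\item[$(i)$] the dual graph of $X_0$ is a tree;
\item[$(ii)$] $b_1(X_t)=2h^{0,1}(X_t)$ for small $t\neq0$.
\end{itemize}
Then $X_t$ admits a balanced metric for all sufficiently small $t\neq 0$. In particular this is the case if $b_1(X_t)=0$, or if $X_t$ satisfies the $\del\dbar$-lemma.
\end{thm}

We deduce this from a criterion which allows triple points and controls the metrics up to $t=0$. Let $X^{[k]}$ be the disjoint union of the $k$-fold intersections of components, let $\delta$ be the alternating sum of restriction maps, and fix a hermitian metric $\Theta$ on $\X$.

\begin{thm}\label{thm: criterion}
Let $\pi:\X\rightarrow\Delta$ be a semistable degeneration of relative dimension $n\geq 2$. Assume that
\begin{itemize}
\item[$(A)$] the $Y_i$ and $D_e$ satisfy the $\del\dbar$-lemma;
\item[$(B)$] $\delta:H^{2n-4}(X^{[2]},\C)\rightarrow H^{2n-4}(X^{[3]},\C)$ is surjective.
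\end{itemize}
Let $\omega_i$ be balanced metrics on the $Y_i$ such that
\begin{equation}\label{eq: match}
\int_{D_e}\omega_i^{n-1}=\int_{D_e}\omega_j^{n-1}\qquad\text{whenever } D_e\subset Y_i\cap Y_j.
\end{equation}
Then, after shrinking $\Delta$, there are a smooth strictly positive $(n-1,n-1)$-form $\Psi$ on $\X$ and balanced metrics $\omega_t$ on $X_t$, $t\neq0$, such that $\Psi|_{Y_i}-\omega_i^{n-1}$ is $\del\dbar$-exact and
\begin{equation}\label{eq: estimate}
\big|\,\omega_t^{n-1}-\Psi|_{X_t}\big|_\Theta\leq C|t|.
\end{equation}
Conversely, if a smooth strictly positive form $\Psi$ and balanced metrics $\omega_t$ satisfy \eqref{eq: estimate}, then the $Y_i$ carry balanced metrics satisfying \eqref{eq: match}.
\end{thm}

Condition $(B)$ is empty when there are no triple points. Our last theorem concerns the second equation in \eqref{eq: Strom}.

\begin{thm}\label{thm: stable}
Let $\pi:\X\rightarrow\Delta$ be a semistable degeneration of relative dimension $n\geq3$ with $X_0=Y_1\cup Y_2$. Assume that each $Y_i$ is projective and simply connected, that $H^q(Y_i,\OO)=0$ for $q>0$, and that $D=Y_1\cap Y_2$ is anticanonical in $Y_i$. Let $\omega_i$ be balanced metrics satisfying \eqref{eq: match}, and let $\omega_t$ be given by Theorem~\ref{thm: criterion}. Then, for all sufficiently small $t\neq0$, the canonical bundle of $X_t$ is trivial and $T^{1,0}X_t$ is stable with respect to $\omega_t$. Hence there is a hermitian metric $H_t$ on $T^{1,0}X_t$ with
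\[
\omega_t^{n-1}\wedge F_{H_t}=0.
\]
\end{thm}

Such families are called Tyurin degenerations. The divisor $D$ is connected, so \eqref{eq: match} is achieved by rescaling K\"ahler metrics. The examples in \cite{HS, San21} are of this type, with rational components, and we obtain:

\begin{cor}
The simply connected non-K\"ahler Calabi-Yau manifolds of Hashimoto-Sano and Sano, which have arbitrarily large $b_2$ in each dimension $n\geq3$, admit for small $t$ balanced metrics with respect to which the tangent bundle is stable. When $n=3$, the pair $(\|\Omega\|_{\omega_t}^{-2}\omega_t,H_t)$ solves \eqref{eq: Strom}.
\end{cor}

\begin{rk}
The hypotheses of Theorem~\ref{thm: main} cannot simply be dropped. The Hopf manifolds $(\C^n\setminus\{0\})/(z\sim t^2z)$ degenerate to a cycle of two copies of the blow-up of $\mathbb{P}^n$ at a point. They have $b_1=h^{0,1}=1$, and they are not balanced because they contain null-homologous divisors. The $\del\dbar$-hypothesis matters even for smooth $X_0$, since the Iwasawa manifold is balanced and has small deformations which are not; see \cite{FY}.
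\end{rk}

\begin{rk}
Consider a smoothing of a nodal threefold which is given near each node by $\sum z_i^2=t$. Substituting $t=s^2$ and blowing up the nodes gives a semistable degeneration whose dual graph is a star. Thus Theorem~\ref{thm: main} recovers the existence statement of \cite{FLY}, with no condition on the canonical bundle. It does not give the explicit local models of \cite{FLY, CPY}.
\end{rk}

\begin{rk}
We do not prove Popovici's conjecture in general. In the presence of triple points we do not know whether the $\del\dbar$-lemma on $X_t$ implies that \eqref{eq: match} can be achieved on some semistable model. We also make no claim about the anomaly cancellation equation of the Strominger system.
\end{rk}

No model metric on the necks of $X_t$ is used. Positivity along the singular locus comes from the Hahn-Banach method of Harvey-Lawson \cite{HL} and Michelsohn \cite{Mic}, applied on the total space. The final correction adapts the argument of Kodaira-Spencer, extended to singular K\"ahler spaces by Bingener \cite{Bin}, to forms of degree $2n-2$. Theorem~\ref{thm: stable} relies on a theorem of Campana-P\u{a}un \cite{CP}.

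The paper is organized as follows. Section~\ref{sec: geometry} collects facts about semistable degenerations. In Section~\ref{sec: central} we show that the hypotheses of Theorem~\ref{thm: main} imply \eqref{eq: match}, and we construct closed forms on $X_0$. In Section~\ref{sec: approx} we extend these to positive forms on $\X$ which are approximately balanced on the fibers. Section~\ref{sec: perturb} removes the error and proves Theorems~\ref{thm: main} and~\ref{thm: criterion}. Section~\ref{sec: stable} proves Theorem~\ref{thm: stable}. An appendix contains a proof of the known inequality for currents that we need.

\section{The geometry of semistable degenerations}\label{sec: geometry}

\begin{defn}
A semistable degeneration of relative dimension $n$ is a proper holomorphic map $\pi:\X\rightarrow\Delta$ from a complex $(n+1)$-fold to a disc, with connected fibers $X_t$, such that $\pi$ is a submersion away from $X_0$, and $X_0$ is a reduced normal crossing divisor with smooth components $Y_1,\dots,Y_N$.
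\end{defn}

We write $\tau$ for $\pi$ viewed as a function on $\X$, and we shrink $\Delta$ whenever needed. The manifold $X^{[k]}$ has dimension $n-k+1$. We say that $X_0$ has \emph{no triple points} if $X^{[3]}=\emptyset$. The \emph{dual graph} $\Gamma$ has a vertex $i$ for each $Y_i$ and an edge $e$ for each $D_e$. It is connected, and we orient each edge towards its larger index.

\subsection{Forms on the central fiber}

Let $A^{p,q}$ denote smooth forms of type $(p,q)$. Restriction of forms always means pullback. Set
\[
A^{p,q}(X_0)=\ker\big(\delta:A^{p,q}(X^{[1]})\rightarrow A^{p,q}(X^{[2]})\big),
\]
and let $\widetilde\Omega^p$ be the corresponding sheaf of holomorphic $p$-forms on $X_0$. The next lemma is standard; compare \cite[Section 1]{Fri}.

\begin{lem}\label{lem: MV}
The sequence
\[
A^{p,q}(\X)\longrightarrow A^{p,q}(X^{[1]})\overset{\delta}{\longrightarrow}A^{p,q}(X^{[2]})\overset{\delta}{\longrightarrow}\cdots
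\]
is exact, and so are the analogous sequences of sheaves of holomorphic forms and of locally constant functions. The complexes $(A^\bullet(X_0),d)$ and $(A^{p,\bullet}(X_0),\dbar)$ compute $H^*(X_0,\C)$ and $H^*(X_0,\widetilde\Omega^p)$, compatibly with restriction from $\X$.
\end{lem}

\begin{proof}
Take a polydisc in which $X_0=\{z_1\cdots z_k=0\}$, and let $P_i$ be pullback by the map which sets $z_i$ equal to zero. The $P_i$ are commuting projections, and forms on $Y_{i_1}\cap\dots\cap Y_{i_l}$ are identified with the image of $P_{i_1}\cdots P_{i_l}$. Consider the joint eigenspace on which $P_i=1$ exactly for $i\in J$. There the sequence is the augmented cochain complex of the simplex with vertex set $J$, with coefficients in this eigenspace. It is acyclic if $J\neq\emptyset$, and is concentrated in the first term if $J=\emptyset$. This proves local exactness in all three cases. For smooth forms, global exactness follows with a partition of unity. The de Rham and Dolbeault complexes of each $X^{[k]}$ are resolutions, so the kernels of $\delta$ on $X^{[1]}$ are fine resolutions of $\C_{X_0}$ and $\widetilde\Omega^p$.
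\end{proof}

\subsection{Cohomology of the total space}

Let $\mathcal{F}$ be a coherent sheaf on $\X$. By Grauert's theorem and Cartan's Theorem B, the sheaves $R^q\pi_*\mathcal{F}$ are coherent and $H^q(\X,\mathcal{F})=H^0(\Delta,R^q\pi_*\mathcal{F})$. They vanish for $q>n$, because the fibers have dimension $n$; see \cite{BS}. In particular $H^n(\X,\cdot)$ is right exact.

\begin{lem}\label{lem: right}
For each $p\geq0$ there is an exact sequence
\[
H^n(\X,\Omega^p)\oplus H^n(\X,\Omega^{p-1})\longrightarrow H^n(\X,\Omega^p)\longrightarrow H^n(X_0,\widetilde\Omega^p)\longrightarrow0,
\]
where the first map is $(\chi,\mu)\mapsto\tau\chi+d\tau\wedge\mu$.
\end{lem}

\begin{proof}
Let $\mathcal{Q}=\Omega^p_\X/(\tau\Omega^p_\X+d\tau\wedge\Omega_\X^{p-1})$. Right exactness gives the sequence with $\mathcal{Q}$ in place of $\widetilde\Omega^p$. The map $\mathcal{Q}\rightarrow\widetilde\Omega^p$ is onto by Lemma~\ref{lem: MV}. Its kernel is supported on the singular locus of $X_0$, which has dimension at most $n-1$. Hence it induces an isomorphism on $H^n$.
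\end{proof}

We also use the topological description of Clemens \cite{Cle}. The central fiber is a deformation retract of $\X$, and the retraction gives maps $c_t:X_t\rightarrow X_0$. If there are no triple points, then $c_t$ is a homeomorphism over the smooth locus of $X_0$ and an oriented circle bundle over each $D_e$. In the local model $xy=t$ the fibers are the circles $|x|=|y|$.

\subsection{Notation}

A real $(p,p)$-form $\psi$ restricts on a complex $p$-plane $\xi\subset T\X$ to $\psi(\xi)$ times the volume form of $\Theta$. We call $\psi$ \emph{strictly positive} if $\psi(\xi)>0$ for all $\xi$. On an $n$-fold, a strictly positive $(n-1,n-1)$-form equals $\omega^{n-1}$ for a unique hermitian metric $\omega$ \cite{Mic}.

On a compact manifold satisfying the $\del\dbar$-lemma, every Dolbeault class has a $d$-closed representative, de Rham cohomology has a functorial Hodge decomposition, and $d$-exact forms of pure type are $\del\dbar$-exact \cite{DGMS}. Manifolds in class $\mathcal{C}$ satisfy the $\del\dbar$-lemma \cite{DGMS} and are balanced \cite{AB}, and their submanifolds are again in class $\mathcal{C}$ \cite{Fuj}. So the first hypothesis in Theorem~\ref{thm: main} is a special case of the second.

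The letter $C$ denotes constants independent of $t$.

\section{Balanced metrics on the central fiber}\label{sec: central}

This section has two parts. We first choose balanced metrics on the components with matching volumes. We then assemble them into a closed form on $X_0$.

\subsection{Matching the volumes}

\begin{prop}\label{prop: match}
Under the hypotheses of Theorem~\ref{thm: main}, there are balanced metrics $\omega_i$ on $Y_i$ satisfying \eqref{eq: match}.
\end{prop}

Let $E$ be the set of edges of $\Gamma$. Put $\epsilon(i,e)=1$ if $i$ is the head of $e$, $\epsilon(i,e)=-1$ if $i$ is its tail, and $\epsilon(i,e)=0$ otherwise. For $c\in\R^E$ define
\[
a_i(c)=\sum_e\epsilon(i,e)\,c_e\,[D_e]\in H^2(Y_i,\R),
\]
and set
\[
R=\{c\in\R^E:\ a_i(c)=0\text{ for all }i\}.
\]
For $f\in\R^N$, let $(\delta f)_e=\sum_i\epsilon(i,e)f_i$. Then
\begin{equation}\label{eq: laplace}
a_i(\delta f)=\sum_{e\text{ joining }i\text{ to }j}(f_i-f_j)[D_e].
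\end{equation}

\begin{lem}\label{lem: minimum}
If $f$ is not constant, there is an $i$ such that $\int_{Y_i}a_i(\delta f)\wedge\omega^{n-1}<0$ for every balanced metric $\omega$ on $Y_i$. Consequently $R\cap\delta(\R^N)=0$, and $\dim R\leq b_1(\Gamma)$.
\end{lem}

\begin{proof}
Since $\Gamma$ is connected, some vertex $i$ at which $f$ is minimal has a neighbor at which $f$ is larger. By \eqref{eq: laplace}, $-a_i(\delta f)$ is the class of a nonzero effective real divisor. The remaining claims follow, since $\R^E/\delta(\R^N)=H^1(\Gamma,\R)$.
\end{proof}

\begin{lem}\label{lem: betti}
For small $t\neq0$ we have
\begin{align}
b_1(\Gamma)\leq b_1(X_0)&\leq b_1(X_t)\leq b_1(X_0)+\dim R,\label{eq: b1}\\
2h^{0,1}(X_t)&=b_1(X_0)+b_1(\Gamma).\label{eq: h01}
\end{align}
\end{lem}

\begin{proof}
The Leray spectral sequence of $c_t$ gives an exact sequence
\[
0\longrightarrow H^1(X_0,\R)\longrightarrow H^1(X_t,\R)\overset{r}{\longrightarrow}\R^E,
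\]
where $r(u)_e$ is the period of $u$ on the circle over a point of $D_e$. We orient this circle as the positive meridian of $D_e$ in the head component. By the local model $xy=t$, it is the negative meridian in the tail component. Let $Y_i^\circ$ be the complement of the double loci in $Y_i$, viewed inside $X_t$. The residue of $u|_{Y_i^\circ}$ along $D_e$ is $\epsilon(i,e)r(u)_e$. The Gysin sequence
\[
H^1(Y_i^\circ,\R)\longrightarrow\bigoplus_{D_e\subset Y_i}H^0(D_e,\R)\longrightarrow H^2(Y_i,\R)
\]
therefore shows that $r(u)\in R$. This proves the last two inequalities in \eqref{eq: b1}.

Let $K$ be the kernel of $\delta:H^1(X^{[1]},\C)\rightarrow H^1(X^{[2]},\C)$. By the $\del\dbar$-lemma, $K=K^{1,0}\oplus K^{0,1}$, and the two summands are conjugate. The Mayer-Vietoris sequences for $\C$ and $\OO$ give
\begin{gather*}
0\longrightarrow H^1(\Gamma,\C)\longrightarrow H^1(X_0,\C)\longrightarrow K\longrightarrow0,\\
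0\longrightarrow H^1(\Gamma,\C)\longrightarrow H^1(X_0,\OO)\longrightarrow K^{0,1}\longrightarrow0.
\end{gather*}
Hence $b_1(\Gamma)\leq b_1(X_0)$ and $2h^1(X_0,\OO)=b_1(X_0)+b_1(\Gamma)$. Moreover, $H^1(X_0,\C)\rightarrow H^1(X_0,\OO)$ is onto.

Since $H^1(\X,\C)=H^1(X_0,\C)$, the restriction $H^q(\X,\OO)\rightarrow H^q(X_0,\OO)$ is onto for $q=1$, and it is clearly onto for $q=0$. Now use the sequence
\[
0\longrightarrow\OO_\X\overset{\tau}{\longrightarrow}\OO_\X\longrightarrow\OO_{X_0}\longrightarrow0.
\]
It shows that $R^1\pi_*\OO$ and $R^2\pi_*\OO$ have no torsion at $0$, so they are free near $0$. The same sequence with $\tau-t$ in place of $\tau$ then identifies $H^1(X_t,\OO)$ with the fiber of $R^1\pi_*\OO$ at $t$, for all small $t$ including $t=0$. This gives \eqref{eq: h01}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: match}]
In case $(i)$ we have $b_1(\Gamma)=0$. In case $(ii)$, Lemma~\ref{lem: betti} gives $\dim R\geq b_1(\Gamma)$. In both cases Lemma~\ref{lem: minimum} implies
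\begin{equation}\label{eq: split}
\R^E=R\oplus\delta(\R^N).
\end{equation}

Let $B_i\subset H^{n-1,n-1}(Y_i,\R)$ be the set of classes $[\omega^{n-1}]$ of balanced metrics. It is a nonempty open convex cone. Define a linear map
\[
\sigma:\bigoplus_iH^{n-1,n-1}(Y_i,\R)\longrightarrow\R^E,\qquad\sigma(\beta)_e=\sum_i\epsilon(i,e)\int_{D_e}\beta_i.
\]
We must show that $\ker\sigma$ meets $\prod B_i$. If it does not, there is a linear functional which vanishes on $\ker\sigma$ and is positive on $\prod B_i$. It has the form $\langle c,\sigma(\cdot)\rangle$, so
\[
\sum_i\int_{Y_i}a_i(c)\wedge\beta_i>0\qquad\text{for all }\beta\in\prod B_i.
\]
The $\beta_i$ can be scaled independently, so every term of this sum is nonnegative. By \eqref{eq: split} we may replace $c$ by some $\delta f$ without changing the $a_i(c)$. The function $f$ is not constant, since the sum is not zero. This contradicts Lemma~\ref{lem: minimum}.
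\end{proof}

\subsection{Closed forms on $X_0$}

From here until the end of Section~\ref{sec: perturb}, triple points are allowed and we assume $(A)$ and $(B)$. Forms of type $(n-2,n)$ restrict to zero on $X^{[2]}$, so
\[
A^{n-2,n}(X_0)=\bigoplus_iA^{n-2,n}(Y_i).
\]

\begin{lem}\label{lem: prescribe}
For every $\varphi\in A^{n-2,n}(X_0)$ there is a closed real form $\alpha\in A^{2n-2}(X_0)$ with $\alpha^{n-2,n}=\varphi$. If $\varphi$ is $\dbar$-exact on each $Y_i$, then $\alpha$ can be chosen $d$-exact on each $Y_i$.
\end{lem}

\begin{proof}
By $(A)$ we can write $\varphi=\varphi'+\dbar\eta$ on $X^{[1]}$, with $d\varphi'=0$. The form $\varphi'+\overline{\varphi'}$ is closed and restricts to zero on $X^{[2]}$. So it suffices to treat $\varphi=\dbar\eta$ with $\eta\in A^{n-2,n-1}(X^{[1]})$.

The form $\delta\eta$ is $\dbar$-closed, since $\dim X^{[2]}=n-1$. By $(A)$,
\[
\delta\eta=\zeta+\dbar\theta,\qquad d\zeta=0,\qquad\theta\in A^{n-2,n-2}(X^{[2]}).
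\]
Only classes of type $(n-2,n-2)$ contribute to the map in $(B)$. We may therefore add a closed $(n-2,n-2)$-form to $\theta$ so that the top degree form $\delta\theta$ has integral zero on every component of $X^{[3]}$. By Serre duality, $\delta\theta=\dbar\kappa$ with $\kappa\in A^{n-2,n-3}(X^{[3]})$; for $n=2$ this means $\delta\theta=0$. Since $\dim X^{[4]}=n-3$, we have $\delta\kappa=0$. Two applications of Lemma~\ref{lem: MV} give
\[
\kappa=\delta\kappa',\qquad\theta-\dbar\kappa'=\delta\theta',\qquad\theta'\in A^{n-2,n-2}(X^{[1]}).
\]
Put $\eta'=\eta-\dbar\theta'$. Then $\dbar\eta'=\varphi$ and $\delta\eta'=\zeta$. The form $\alpha=d(\eta'+\overline{\eta'})$ satisfies $\delta\alpha=d(\zeta+\overline\zeta)=0$, and its $(n-2,n)$-part is $\varphi$.
\end{proof}

\begin{lem}\label{lem: glue}
If the balanced metrics $\omega_i$ satisfy \eqref{eq: match}, there is a closed real form $\alpha\in A^{n-1,n-1}(X_0)$ which is cohomologous to $\omega_i^{n-1}$ on each $Y_i$.
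\end{lem}

\begin{proof}
Let $\psi=(\omega_i^{n-1})\in A^{n-1,n-1}(X^{[1]})$. By \eqref{eq: match}, the top degree form $\delta\psi$ is exact. So $\delta\psi=d(b+\overline b)$ with $b\in A^{n-2,n-1}(X^{[2]})$. For dimension reasons $\delta b=0$, and hence $b=\delta b'$ with $b'\in A^{n-2,n-1}(X^{[1]})$. Then
\[
\alpha_0=\psi-d(b'+\overline{b'})
\]
is a closed real form on $X_0$, with $(n-2,n)$-part $-\dbar b'$. Lemma~\ref{lem: prescribe} provides a closed real form $\alpha_1$ on $X_0$ with the same $(n-2,n)$-part which is exact on each $Y_i$. Take $\alpha=\alpha_0-\alpha_1$.
\end{proof}

\section{Approximately balanced metrics}\label{sec: approx}

Let $\ZZ$ be the real vector space of closed real $(2n-2)$-forms on $\X$ whose components of types $(n-3,n+1)$ and $(n+1,n-3)$ vanish. For $\Phi\in\ZZ$, the component $\Phi^{n-2,n}$ is $\dbar$-closed. The aim of this section is the following statement.

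\begin{prop}\label{prop: approx}
Let $\omega_i$ be balanced metrics satisfying \eqref{eq: match}. After shrinking $\Delta$, there is $\Phi\in\ZZ$ such that
\begin{itemize}
\item[$(i)$] $\Phi|_{Y_i}-\omega_i^{n-1}$ is a $\del\dbar$-exact $(n-1,n-1)$-form for each $i$;
\item[$(ii)$] $\Phi^{n-2,n}=\tau\chi+d\tau\wedge\mu$, for smooth forms $\chi,\mu$ with $\dbar\chi=0$;
\item[$(iii)$] $\Phi^{n-1,n-1}$ is strictly positive on $\X$.
\end{itemize}
\end{prop}

By $(ii)$, the restriction of $\Phi$ to $X_t$ fails to have type $(n-1,n-1)$ only by a term of size $O(|t|)$.

\subsection{Extension to the total space}

\begin{lem}\label{lem: extend}
Every closed real form $\alpha\in A^{2n-2}(X_0)$ is the restriction of an element of $\ZZ$.
\end{lem}

\begin{proof}
Restriction is onto on forms, by Lemma~\ref{lem: MV}, and is an isomorphism on de Rham cohomology. So $\alpha$ is the restriction of a closed real form $\Phi'$ on $\X$. If $n=2$ there is nothing more to do.

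Let $n\geq3$. Since $H^{n+1}(\X,\Omega^{n-3})=0$, we have $(\Phi')^{n-3,n+1}=\dbar\gamma$ with $\gamma\in A^{n-3,n}(\X)$. The restriction of $\gamma$ to $X_0$ is $\dbar$-closed for dimension reasons. By the surjectivity in Lemma~\ref{lem: right}, we may subtract a $\dbar$-closed form from $\gamma$ so that $\gamma|_{X_0}=\dbar\gamma'$, with $\gamma'\in A^{n-3,n-1}(X_0)$. Extending $\gamma'$ to $\X$ and subtracting $\dbar\gamma'$, we arrange that $\gamma|_{X_0}=0$. Then $\Phi'-d(\gamma+\overline\gamma)$ lies in $\ZZ$ and restricts to $\alpha$.
\end{proof}

\subsection{Currents supported on the central fiber}

Let $G$ be the compact space of pairs $(x,\xi)$, where $x\in X_0$ and $\xi\subset T_x\X$ is a complex $(n-1)$-plane. A positive measure $m$ on $G$ defines a positive current of bidimension $(n-1,n-1)$ on $\X$ by
\begin{equation}\label{eq: current}
\langle T,\psi\rangle=\int_G\psi(\xi)\,dm.
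\end{equation}
For a Borel set $W\subset\X$, we write $\one_WT$ for the current obtained by restricting $m$ to the points over $W$. We will use the following fact. If $\del\dbar T=0$ and $W$ is an analytic subset, then
\begin{equation}\label{eq: cutoff}
\ddb(\one_WT)\geq0.
\end{equation}
This is due to Bassanelli \cite{Bas}; see also Dabbek-Elkhadhra-El Mir \cite{DEE}. A proof is given in Appendix~\ref{sec: app}.

\begin{lem}\label{lem: decompose}
If $T$ has the form \eqref{eq: current} and $\del\dbar T=0$, then $T=\sum_i(\iota_i)_*T_i$. Here $\iota_i:Y_i\rightarrow\X$ is the inclusion, and $T_i$ is a positive $\del\dbar$-closed $(1,1)$-current on $Y_i$.
\end{lem}

\begin{proof}
Let $W\subset X_0$ be a compact complex submanifold. We claim that $m$-almost every plane over $W$ is tangent to $W$. Let $f$ be a local holomorphic function vanishing on $W$, and let $\rho\geq0$ be a cutoff function. By \eqref{eq: cutoff}, the current $\ddb(\one_WT)$ has measure coefficients, and it is supported on $W$. Therefore
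\begin{align*}
0&=\big\langle\one_WT,\ \ddb(\rho|f|^2\Theta^{n-2})\big\rangle\\
&=\big\langle\one_WT,\ \rho\,\sqrt{-1}\,df\wedge d\overline f\wedge\Theta^{n-2}\big\rangle,
\end{align*}
because all other terms contain a factor $f$ or $\overline f$. The last integrand is a positive multiple of $\rho\,|df|_\xi|^2$, which proves the claim. In particular, $\one_WT$ is the pushforward of a positive current on $W$.

We apply this to the strata in order of dimension.

$\bullet$ If $W$ is a component of $X^{[3]}$, then $\dim W=n-2$, so $\one_WT=0$.

$\bullet$ If $W=D_e$, then $\one_WT$ is the pushforward of a current $u$ of degree zero on $D_e$. By \eqref{eq: cutoff}, $u$ is plurisubharmonic, and so it is constant. Thus $\one_{D_e}T=u_e[D_e]$ for some $u_e\geq0$.

$\bullet$ The current $T'=T-\sum_eu_e[D_e]$ is $\del\dbar$-closed, has the form \eqref{eq: current}, and has no mass on the singular locus of $X_0$. Hence $T'=\sum_i\one_{Y_i}T'$. The currents $\ddb(\one_{Y_i}T')$ are positive by \eqref{eq: cutoff} and add up to zero, so each one vanishes. By the claim, $\one_{Y_i}T'$ is the pushforward of a positive current on $Y_i$. That current is $\del\dbar$-closed, because every test form on $Y_i$ extends to $\X$.

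To finish, assign each $u_e[D_e]$ to one of the two components containing $D_e$.
\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Proposition~\ref{prop: approx}]
By Lemmas~\ref{lem: glue} and~\ref{lem: extend}, there is $\Phi\in\ZZ$ whose restriction to each $Y_i$ has type $(n-1,n-1)$ and is cohomologous to $\omega_i^{n-1}$. The class of $\Phi^{n-2,n}$ maps to zero in $H^n(X_0,\widetilde\Omega^{n-2})$. Lemma~\ref{lem: right} gives
\[
\Phi^{n-2,n}=\tau\chi+d\tau\wedge\mu+\dbar\eta,\qquad\dbar\chi=0.
\]
Replace $\Phi$ by $\Phi-d(\eta+\overline\eta)\in\ZZ$. Now $(ii)$ holds. The restriction to $Y_i$ still has type $(n-1,n-1)$, by $(ii)$, and its class has not changed. So $(i)$ follows from the $\del\dbar$-lemma on $Y_i$.

Properties $(i)$ and $(ii)$ are preserved if we add $\ddb\gamma$ to $\Phi$, for any real $\gamma\in A^{n-2,n-2}(\X)$. The functions
\[
(x,\xi)\longmapsto(\Phi^{n-1,n-1}+\ddb\gamma)(\xi)
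\]
form an affine subspace of $C^0(G)$. Suppose that it misses the open convex cone of strictly positive functions. By the Hahn-Banach theorem there is a nonzero positive measure $m$ on $G$ whose current $T$ satisfies
\[
\del\dbar T=0,\qquad\langle T,\Phi^{n-1,n-1}\rangle\leq0.
\]
On the other hand, Lemma~\ref{lem: decompose} and $(i)$ give
\[
\langle T,\Phi^{n-1,n-1}\rangle=\sum_i\langle T_i,\Phi|_{Y_i}\rangle=\sum_i\langle T_i,\omega_i^{n-1}\rangle>0.
\]
This is a contradiction. Hence, for a suitable $\gamma$, the form $\Phi^{n-1,n-1}+\ddb\gamma$ is strictly positive at every point of $X_0$. Since $\pi$ is proper, it is strictly positive on $\X$ once $\Delta$ is small enough.
\end{proof}

\section{Perturbation}\label{sec: perturb}

It remains to remove the components of $\Phi|_{X_t}$ of types $(n-2,n)$ and $(n,n-2)$. We do this with finitely many fixed forms on $\X$, so no elliptic estimate on the degenerating fibers is required.

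\begin{prop}\label{prop: perturb}
Let $\Phi$ be as in Proposition~\ref{prop: approx}. After shrinking $\Delta$, there are closed real forms $\Phi_t$ on $\X$ such that $\Phi_t|_{X_t}$ has type $(n-1,n-1)$ and $|\Phi_t-\Phi|_\Theta\leq C|t|$.
\end{prop}

\begin{proof}
Let $V=H^n(X_0,\widetilde\Omega^{n-2})$. By Lemmas~\ref{lem: prescribe} and~\ref{lem: extend}, there are $\Xi_1,\dots,\Xi_l\in\ZZ$ such that the forms $\varphi_j=\Xi_j^{n-2,n}$ restrict to a basis of $V$ over $\R$. Consider the coherent sheaf
\[
\mathcal{M}=\operatorname{coker}\big(d\tau\wedge:\ R^n\pi_*\Omega_\X^{n-3}\longrightarrow R^n\pi_*\Omega_\X^{n-2}\big).
\]
By Lemma~\ref{lem: right}, its fiber at $0$ is $V$. By Nakayama's lemma, the classes of the $\varphi_j$ generate $\mathcal{M}$ after shrinking $\Delta$. By Theorem B, they generate $H^0(\Delta,\mathcal{M})$ over $\OO(\Delta)$.

Choose real numbers $b_{jk}$ such that $\sqrt{-1}\varphi_k-\sum_jb_{jk}\varphi_j$ vanishes in $V$. The corresponding section of $\mathcal{M}$ is divisible by $\tau$. Hence there are holomorphic functions $g_j$, $g_{jk}$ on $\Delta$ and smooth forms $\eta_k$, $\mu_k$ on $\X$ with
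\begin{align}
\chi&=\sum_jg_j(\tau)\varphi_j+\dbar\eta_0+d\tau\wedge\mu_0,\label{eq: chi}\\
\sqrt{-1}\varphi_k&=\sum_j\big(b_{jk}+\tau g_{jk}(\tau)\big)\varphi_j+\dbar\eta_k+d\tau\wedge\mu_k,\qquad1\leq k\leq l.\label{eq: relation}
\end{align}

Let $e_1,\dots,e_l$ be the standard basis of $\C^l$, and set
\[
v_k(t)=\sqrt{-1}e_k-\sum_j\big(b_{jk}+tg_{jk}(t)\big)e_j.
\]
The vectors $e_j$ and $v_k(0)$ together form a basis of $\C^l$ over $\R$. The same is then true of $e_j$ and $v_k(t)$ for small $t$, with uniform bounds. So there are real numbers $\lambda_j(t)$ and $y_k(t)$, of size at most $C|t|$, such that
\[
t\sum_jg_j(t)e_j=\sum_j\lambda_j(t)e_j+\sum_ky_k(t)v_k(t).
\]
Apply to this identity the complex linear map $e_j\mapsto\varphi_j|_{X_t}$. By \eqref{eq: relation}, this map sends $v_k(t)$ to $\dbar\eta_k|_{X_t}$. Using \eqref{eq: chi} and Proposition~\ref{prop: approx}$(ii)$, we find that on $X_t$
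\[
\Phi^{n-2,n}=\sum_j\lambda_j(t)\varphi_j+\dbar\eta(t),\qquad\eta(t):=t\eta_0+\sum_{k\geq1}y_k(t)\eta_k.
\]
Treating $t$ as a constant, define
\[
\Phi_t=\Phi-\sum_j\lambda_j(t)\Xi_j-d\big(\eta(t)+\overline{\eta(t)}\big).
\]
This form is closed and real, and its $(n-2,n)$-part restricts to zero on $X_t$. Hence $\Phi_t|_{X_t}$ has type $(n-1,n-1)$. The difference $\Phi_t-\Phi$ is a combination of finitely many fixed smooth forms with coefficients $O(|t|)$. The estimate follows after shrinking $\Delta$ once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: criterion}]
Put $\Psi=\Phi^{n-1,n-1}$. For small $t\neq0$, the form $\Phi_t|_{X_t}$ is closed, has type $(n-1,n-1)$, and is strictly positive. It therefore equals $\omega_t^{n-1}$ for a balanced metric $\omega_t$, and \eqref{eq: estimate} holds.

For the converse, note that $\pi$ is locally a product near each smooth point of $X_0$. There \eqref{eq: estimate} exhibits $\Psi|_{Y_i}$ as a uniform limit of closed forms. By continuity, $\Psi|_{Y_i}$ is closed on all of $Y_i$, so it defines a balanced metric. Both sides of \eqref{eq: match} then equal $\int_{D_e}\Psi$.
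\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Condition $(A)$ holds by assumption and $(B)$ is empty, so the result follows from Proposition~\ref{prop: match} and Theorem~\ref{thm: criterion}. If $b_1(X_t)=0$, then $\Gamma$ is a tree by \eqref{eq: b1}. If $X_t$ satisfies the $\del\dbar$-lemma, then $b_1(X_t)=2h^{0,1}(X_t)$.
\end{proof}

\section{Stability of the tangent bundle}\label{sec: stable}

In this section we assume the hypotheses of Theorem~\ref{thm: stable}. We show that destabilizing subsheaves on the fibers would have bounded first Chern classes, and would therefore specialize to $X_0$. There they are excluded by the following result.

\begin{thm}[Campana-P\u{a}un \cite{CP}]\label{thm: CP}
Let $Y$ be a projective manifold, and let $D$ be a reduced simple normal crossing divisor with $K_Y+D$ pseudoeffective. Then every torsion-free quotient of a tensor power of $\Omega^1_Y(\log D)$ has pseudoeffective determinant.
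\end{thm}

\subsection{Line bundles and logarithmic forms}

From the sequence $0\rightarrow K_{Y_i}\rightarrow\OO_{Y_i}\rightarrow\OO_D\rightarrow0$ and Serre duality, $D$ is connected and
\begin{equation}\label{eq: Dvanish}
H^q(D,\OO)=0\qquad\text{for }0<q<n-1.
\end{equation}
In particular $H^1(D,\Z)=0$, since $n\geq3$.

\begin{lem}\label{lem: negative}
Let $0<p<n$, and let $L$ be a line bundle on $Y_i$ with a nonzero map to $\Omega^p_{Y_i}(\log D)$. Then $\int_{Y_i}c_1(L)\wedge\omega_i^{n-1}<0$.
\end{lem}

\begin{proof}
View $L$ as a subsheaf of $\Omega^1_{Y_i}(\log D)^{\otimes p}$, a bundle with trivial determinant. Applying Theorem~\ref{thm: CP} to the quotient by the saturation of $L$, we see that $-c_1(L)$ contains a closed positive current. So the degree of $L$ is at most zero, with equality only if $c_1(L)=0$ in real cohomology. In that case $L$ is trivial, because $Y_i$ is projective and simply connected.

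It remains to check that $H^0(Y_i,\Omega^p(\log D))=0$. Use the residue sequence
\[
0\longrightarrow\Omega^p_{Y_i}\longrightarrow\Omega_{Y_i}^p(\log D)\longrightarrow\Omega_D^{p-1}\longrightarrow0.
\]
The first sheaf has no sections, by Hodge symmetry. For $p\geq2$ the last has none, by Hodge symmetry and \eqref{eq: Dvanish}. For $p=1$ the connecting map sends $1$ to a nonzero multiple of $[D]\neq0$.
\end{proof}

\begin{lem}\label{lem: Pic}
After shrinking $\Delta$, the map
\[
\operatorname{Pic}(\X)\longrightarrow H^2(Y_1,\R)\oplus H^2(Y_2,\R)
\]
is injective with discrete image. Every line bundle on $X_t$, $t\neq 0$, extends to $\X$, and $K_{X_t}$ is trivial.
\end{lem}

\begin{proof}
The Mayer-Vietoris sequence and \eqref{eq: Dvanish} give $H^q(X_0,\OO)=0$ for $q=1,2$. By semicontinuity the same holds for $X_t$ and for $\X$. Hence $\operatorname{Pic}(\X)=H^2(X_0,\Z)$, and $\operatorname{Pic}(X_t)=H^2(X_t,\Z)$.

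Since $H^1(D,\Z)=0$, the group $H^2(X_0,\Z)$ injects into $H^2(Y_1,\Z)\oplus H^2(Y_2,\Z)$. The latter is torsion-free, because the $Y_i$ are simply connected. In the Leray spectral sequence of $c_t$ we have $E_2^{0,2}=0$ and $E_2^{1,1}=H^1(D,\Z)=0$. So $H^2(X_0,\Z)\rightarrow H^2(X_t,\Z)$ is onto, and line bundles extend.

Finally, adjunction gives $K_\X|_{Y_i}=K_{Y_i}+D=0$. Thus $K_\X$ is trivial, and so is $K_{X_t}$.
\end{proof}

\subsection{Bounding the destabilizing classes}

Fix $0<p<n$, and let $\E=\Omega^p_{\X/\Delta}(\log X_0)$. This is a holomorphic vector bundle on $\X$, with
\[
\E|_{X_t}=\Omega^p_{X_t}\quad(t\neq0),\qquad\E|_{Y_i}=\Omega^p_{Y_i}(\log D).
\]
For a line bundle $L$ on $X_t$, write $\deg_tL=\int_{X_t}c_1(L)\wedge\omega_t^{n-1}$. The currents of integration $[X_t]$ converge to $[Y_1]+[Y_2]$ as $t\rightarrow0$, and they are all homologous. In particular their masses are bounded.

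\begin{lem}\label{lem: finite}
There is a finite set $\mathcal{S}\subset\operatorname{Pic}(\X)$ with the following property. If $t\neq0$ is small, and $L$ is a line bundle on $X_t$ with $\deg_tL\geq0$ and a nonzero map $s:L\rightarrow\Omega^p_{X_t}$, then $L=\LL|_{X_t}$ for some $\LL\in\mathcal{S}$.
\end{lem}

\begin{proof}
Fix a hermitian metric $h$ on $\E$. Its curvature is bounded with respect to $\Theta$ near $X_0$. Writing $s$ in local frames of $L$, we obtain a closed current
\[
S=-\frac{1}{2\pi}\ddb\log|s|^2_h\in c_1(L),\qquad S\leq C_0\Theta|_{X_t},
\]
with $C_0$ independent of $t$, $L$ and $s$. By \eqref{eq: estimate}, the form $\omega_t^{n-1}$ is uniformly equivalent to $\Theta^{n-1}|_{X_t}$. Moreover,
\[
\int_{X_t}(C_0\Theta-S)\wedge\omega_t^{n-1}\leq C-\deg_tL\leq C.
\]
So the positive current $C_0\Theta-S$ has uniformly bounded mass, and hence so does $S$.

Extend $L$ to $\LL\in\operatorname{Pic}(\X)$, and put $\ell_i=c_1(\LL|_{Y_i})$. For a closed $(2n-2)$-form $\Xi$ on $\X$, the mass bound gives
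\[
\Big|\sum_{i=1}^2\int_{Y_i}\ell_i\wedge\Xi\,\Big|=\Big|\int_{X_t}S\wedge\Xi\,\Big|\leq C(\Xi).
\]
By Mayer-Vietoris, the pairs $([\Xi|_{Y_1}],[\Xi|_{Y_2}])$ are exactly the pairs of classes with equal integrals over $D$. The annihilator of this subspace is the line spanned by $([D],-[D])$. Therefore $(\ell_1,\ell_2)$ is bounded modulo this line.

The bundle $\OO_\X(Y_2)$ has class $([D],-[D])$ and is trivial on $X_t$. After twisting $\LL$ by a power of it, $(\ell_1,\ell_2)$ lies in a fixed bounded set. Lemma~\ref{lem: Pic} leaves finitely many possibilities for $\LL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: stable}]
The canonical bundle of $X_t$ is trivial by Lemma~\ref{lem: Pic}. Suppose that $T^{1,0}X_{t_k}$ is not stable for some sequence $t_k\rightarrow0$, $t_k\neq0$. After passing to a subsequence, there are coherent subsheaves of a fixed rank $0<r<n$ and nonnegative degree. Their determinants $L_k$ admit nonzero maps
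\[
L_k\longrightarrow\Lambda^rT^{1,0}X_{t_k}\cong\Omega^{p}_{X_{t_k}},\qquad p=n-r.
\]
By Lemma~\ref{lem: finite}, we may assume that $L_k=\LL|_{X_{t_k}}$ for one line bundle $\LL$ on $\X$.

On a small punctured disc, $h^0(X_t,\E\otimes\LL^{-1})$ equals the rank of the coherent sheaf $\pi_*(\E\otimes\LL^{-1})$. This rank is therefore positive, and there is a nonzero map $s:\LL\rightarrow\E$ on $\X$. Let $m_i$ be its order of vanishing along $Y_i$. Replace $\LL$ by $\LL(m_1Y_1+m_2Y_2)$, which does not change $\LL|_{X_t}$ for $t\neq0$. Then $s$ is nonzero on both components of $X_0$. By \eqref{eq: estimate} and Lemma~\ref{lem: negative},
\[
\lim_{k\rightarrow\infty}\deg_{t_k}L_k=\sum_{i=1}^2\int_{Y_i}c_1(\LL)\wedge\Psi=\sum_{i=1}^2\int_{Y_i}c_1(\LL)\wedge\omega_i^{n-1}<0.
\]
This contradicts $\deg_{t_k}L_k\geq0$, and proves stability.

By the theorem of Li-Yau \cite{LY87}, a holomorphic bundle which is stable with respect to a Gauduchon metric admits a Hermitian-Einstein metric. The metric $\omega_t$ is Gauduchon and $T^{1,0}X_t$ has degree zero, so we obtain $H_t$ with $\omega_t^{n-1}\wedge F_{H_t}=0$.
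\end{proof}

\appendix

\section{The cut-off inequality}\label{sec: app}

We include a proof of \eqref{eq: cutoff} for currents of the form \eqref{eq: current}. The result and the method are known; see \cite{Bas, DEE}. Set $p=n-1$. We must show that
\begin{equation}\label{eq: goal}
\langle\one_WT,\ddb\psi\rangle\geq0
\end{equation}
for every compactly supported strongly positive $(p-1,p-1)$-form $\psi$.

By a partition of unity we may work in a coordinate ball in which $W=\{f=0\}$, where $f$ is a holomorphic map to some $\C^k$ with $|f|\leq1$. Changing $m$ by a bounded positive density, we may assume that $\Theta$ is Euclidean. For $0<\varepsilon<1$ set
\[
u_\varepsilon=\big(|f|^2+e^{-1/\varepsilon^2}\big)^\varepsilon.
\]
These functions are smooth and plurisubharmonic, with $0<u_\varepsilon\leq2$. As $\varepsilon\rightarrow0$, they tend to $0$ on $W$ and to $1$ off $W$. Write $\nabla_\xi$ and $\Delta_\xi$ for the gradient and the Laplacian along the plane $\xi$.

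Let $\rho\geq0$ be a cutoff function equal to $1$ on the support of $\psi$. Since $\Delta_\xi u_\varepsilon\geq0$,
\[
\Delta_\xi(\rho^2u_\varepsilon^2)\geq2\rho^2|\nabla_\xi u_\varepsilon|^2-C\rho|\nabla_\xi u_\varepsilon|-C\geq\rho^2|\nabla_\xi u_\varepsilon|^2-C'.
\]
The $m$-integral of the left side is a multiple of $\langle T,\ddb(\rho^2u_\varepsilon^2\Theta^{p-1})\rangle$, which is zero. Hence $\int\rho^2|\nabla_\xi u_\varepsilon|^2dm\leq C$, uniformly in $\varepsilon$.

The gradient of $u_\varepsilon$ vanishes on $W$, and it tends to zero uniformly on $\{|f|\geq r\}$ for each $r>0$. By the Cauchy-Schwarz inequality,
\[
\limsup_{\varepsilon\rightarrow0}\int\rho\,|\nabla_\xi u_\varepsilon|\,dm\leq C\,m\big(\{0<|f|<r\}\big)^{1/2}.
\]
The right side tends to zero as $r\rightarrow0$, so the left side is zero.

Finally, $\ddb u_\varepsilon\wedge\psi$ is nonnegative on every complex $p$-plane. Therefore
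\[
0=\langle T,\ddb(u_\varepsilon\psi)\rangle\geq\langle T,u_\varepsilon\ddb\psi\rangle-C\int\rho\,|\nabla_\xi u_\varepsilon|\,dm.
\]
Letting $\varepsilon\rightarrow0$ gives $\langle T-\one_WT,\ddb\psi\rangle\leq0$. Since $\langle T,\ddb\psi\rangle=0$, this is \eqref{eq: goal}. \qed

\end{document}
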